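\documentclass[12pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[round]{natbib}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\theoremstyle{definition}
\newtheorem{condition}{Condition}
\newtheorem{remark}{Remark}
\newcommand{\E}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\W}{\mathcal W}
\newcommand{\KL}{\mathrm{KL}}
\newcommand{\RSS}{\mathrm{RSS}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\T}{^{\top}}
\newcommand{\hA}{\widehat A}
\newcommand{\hs}{\widehat s}
\newcommand{\hw}{\widehat w}
\newcommand{\tw}{\widetilde w}
\newcommand{\Rb}{\bar R}
\newcommand{\eps}{\varepsilon}
\newcommand{\pto}{\stackrel{p}{\to}}

\title{\bf Model Averaging for Directed Acyclic Graphs\\ under Nearly Minimal Conditions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

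\begin{abstract}
We study averages of least squares estimates over nested Gaussian directed acyclic graphs. Let $n$ be the sample size and $M$ the number of candidates, and let the largest candidate have $K$ edges and maximal in-degree $d$. The existing asymptotic optimality theorem requires an approximation error of larger order than $(nKM)^{1/2}$. We give a convex weight criterion whose Kullback--Leibler loss is asymptotically equal to the oracle risk whenever that risk diverges. The only other assumption is $n-d\gg\log^6(n+K)$, and the rate is optimal up to logarithmic factors. If the variances are polynomially bounded, the estimator also matches the best realized loss once the oracle risk dominates $\min(M,\log n)$. No choice of weights can lower this threshold in general. We also extend the optimality of the original criterion to a logarithmic threshold, and show that no fixed choice of its penalty is optimal for all models with $d=\lfloor n/2\rfloor$.
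\end{abstract}

\noindent{\it Keywords:} asymptotic optimality, oracle risk, nested models, random design

\section{Introduction}

A Gaussian directed acyclic graph (DAG) describes a multivariate distribution through one regression for each node. The graph is identifiable when the error variances are equal \citep{PB}, and it can be selected by constrained or penalized likelihood \citep{Verzelen,Yuan}. With weak edges, however, many graphs fit almost equally well. This has motivated methods that combine several graphs \citep{LLZ,Wu}.

\citet{LLZ} average $M$ nested DAGs with weights that minimize a penalized likelihood. Their main result, Theorem~1 of that paper, says that the Kullback--Leibler (KL) loss of the average is asymptotically the smallest among all weight vectors. Besides two boundedness conditions, it assumes that the smallest approximation error $\xi_n$ satisfies
\begin{equation}\label{eq:old}
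\max\{(nKM)^{1/2},\lambda_nK\}=o(\xi_n),
\end{equation}
where $K$ is the largest number of edges and $\lambda_n$ is the penalty. Under \eqref{eq:old}, approximation error dominates estimation error. The theorem therefore excludes correctly specified candidates, and also the case in which the weights have to balance bias and variance.

More is known for one regression with fixed design, beginning with \citet{Hansen} and \citet{Wan}. For $M$ successively nested models, the bound of \citet{PLY} gives optimality when the unnormalized oracle risk dominates a quantity of order at least $\log^3M$. \citet{Peng23} connects this problem to blockwise Stein shrinkage. \citet{Peng26} finds the minimax rates for general affine estimators, including a remainder of order $M$ for the Mallows criterion. \citet{XZ} show that optimality in loss and in risk can differ. For random design, \citet{CJZ} derive the limiting out-of-sample risk at given weights when the dimension is proportional to $n$, and build a criterion from it. These results do not transfer directly to DAGs, where the loss is out of sample and the response of one regression is a regressor in others.

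This paper has four main results. First, a new criterion attains the oracle risk as soon as that risk diverges, however slowly. Nothing is assumed about the spectrum of the covariance matrix or about misspecification, the number of candidates is not separately restricted, and in-degrees may come within a polylogarithmic distance of $n$. Second, with polynomially bounded variances, the same weights are optimal in the sense of \citet{LLZ} when the oracle risk dominates $\min(M,\log n)$. Third, the original weights are optimal under a similar logarithmic condition, provided that the in-degrees are $o(n)$ and the penalty is suitable. Fourth, these restrictions are needed. In particular, the natural conjecture that a diverging oracle risk suffices for optimality in loss is false for every method of choosing weights.

Section~\ref{sec:model} fixes the model and Section~\ref{sec:proc} defines the weights. Section~\ref{sec:theory} states the results, and Section~\ref{sec:concl} lists what remains open. All proofs are in the Appendix.

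\section{Model Set-Up and Parameter Estimation}\label{sec:model}

We observe an $n\times p$ matrix $X=(x_1,\dots,x_p)$ with independent $\mathcal N(0,\Sigma_0)$ rows, where
\[
\Sigma_0=\sigma^2(I-A_0\T)^{-1}(I-A_0)^{-1}
\]
and the support of $A_0$ is acyclic. The candidates are nonrandom acyclic edge sets $E^{(1)}\subset\dots\subset E^{(M)}$, of sizes $0\le k_1<\dots<k_M=K$. Their edges may point against the true order. Let $d_{jm}$ be the number of parents of node $j$ in candidate $m$, and put
\[
d=\max_jd_{jM},\qquad N=n-d,\qquad t=\log(n+K).
\]
We assume $K\ge1$ and $N\ge2$. All quantities except $\sigma$ may depend on $n$, and limits are taken as $n\to\infty$.

The estimate $\hA^{(m)}$ regresses each node on its parents in $E^{(m)}$ by least squares. Let $\RSS_{jm}$ be the residual sum of squares at node $j$. For $w$ in the unit simplex $\W\subset\mathbb R^M$, let $\hA(w)=\sum_mw_m\hA^{(m)}$. We use the loss $\KL(w)$ of \citet{LLZ}, doubled for convenience:
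\begin{equation}\label{eq:loss}
L(w)=2\KL(w)=\frac n{\sigma^2}\tr\bigl[\{I-\hA(w)\}\T\Sigma_0\{I-\hA(w)\}\bigr]-np .
\end{equation}
The risk is $R(w)=\E L(w)$ and the \emph{oracle risk} is $R_*=\min_{w\in\W}R(w)$. We write $\Rb=1+R_*$.

\begin{remark}
The proofs of Lemma~\ref{lem:unbiased} and Theorems~\ref{thm:risk}--\ref{thm:mallows} use equal error variances only through $\det\Sigma_0=\sigma^{2p}$. They hold for any nonsingular $\Sigma_0$ if $\sigma^2$ in \eqref{eq:loss} is defined as $(\det\Sigma_0)^{1/p}$.
\end{remark}

\section{Model Averaging Procedure}\label{sec:proc}

The weights of \citet{LLZ}, denoted by $\hw$, minimize
\begin{equation}\label{eq:mallows}
\mathcal C_n(w)=\|X-X\hA(w)\|_{\mathrm F}^2+\lambda_n\sum_mw_mk_m
\end{equation}
over $\W$. This criterion charges the same amount for every edge, although an edge adds more out-of-sample variance at a node that already has many parents. We replace it in three steps.

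\textbf{Step 1}: Estimate the residual variances by
\[
\hs_{jm}=\frac{\RSS_{jm}}{n-d_{jm}},\qquad \widehat\sigma^2=\frac1p\sum_{j=1}^p\hs_{jM}.
\]

\textbf{Step 2}: Form the symmetric $M\times M$ matrix $Q$ with entries
\begin{equation}\label{eq:Q}
Q_{mm'}=\sum_{j=1}^p\frac{n(n-1)}{n-d_{jm}-1}\,\hs_{jm'},\qquad m\le m'.
\end{equation}

\textbf{Step 3}: Choose
\begin{equation}\label{eq:new}
\tw\in\operatorname*{argmin}_{w\in\W}\Bigl\{w\T Qw+\widehat\sigma^2\sum_mw_m\varphi(k_m)\Bigr\},
\qquad \varphi(k)=\sqrt k\log(k+2)+\frac{tk}{\sqrt N}.
\end{equation}

\begin{lemma}[Unbiasedness and convexity]\label{lem:unbiased}
The matrix $Q$ is positive semidefinite, and $\E(w\T Qw)=\sigma^2\{R(w)+np\}$ for all $w\in\W$.
\end{lemma}

Thus \eqref{eq:new} is a convex quadratic program that does not require $\sigma^2$. For one regression, the diagonal of $Q$ is the $S_p$ selection criterion studied by \citet{BF} and \citet{Leeb}. The formula for $R(w)$ behind Lemma~\ref{lem:unbiased} is an exact Gaussian version of the underparameterized limit in \citet{CJZ}. The small extra penalty $\varphi$ absorbs the fluctuations of the unbiased estimate. This idea comes from penalized blockwise Stein estimation and the risk hull method \citep{CT,CG}.

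\section{Theoretical Analysis}\label{sec:theory}

\subsection{Attaining the Oracle Risk}

\begin{condition}\label{con:df}
$\log^6(n+K)/(n-d)\to0$.
\end{condition}

Condition~\ref{con:df} involves only known quantities. If $K$ is polynomial in $n$, it allows $d=n-\lceil\log^7n\rceil$. If $d/n$ stays below a constant less than one, it allows $\log K=o(n^{1/6})$.

\begin{theorem}[Oracle risk]\label{thm:risk}
Let $\Delta_n=\Rb^{1/2}\log(2+\Rb)+t^3N^{-1/2}\Rb$. Under Condition~\ref{con:df},
\[
L(\tw)=R_*+O_p(\Delta_n)\qquad\text{and}\qquad R(\tw)=R_*+O_p(\Delta_n).
\]
In particular, $L(\tw)/R_*\pto1$ and $R(\tw)/R_*\pto1$ whenever $R_*\to\infty$.
\end{theorem}

Up to logarithmic factors, the relative error of $L(\tw)$ is $R_*^{-1/2}+N^{-1/2}$. Neither term can be improved. To see this, take $A_0=0$ and a single candidate whose $d$ edges all enter one node. Then $L$ has the law of $n\chi^2_d/\chi^2_{N+1}$, with independent chi-squares, and $R_*=nd/(N-1)$. So $L/R_*\pto1$ requires both $R_*\to\infty$ and $N\to\infty$, and the fluctuations of $L/R_*$ then have exact order $R_*^{-1/2}+N^{-1/2}$.

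\begin{corollary}[Parameter consistency]\label{cor:par}
Suppose that Condition~\ref{con:df} holds and that the eigenvalues of $\Sigma_0$ are bounded away from zero. If candidate $m$ contains the true graph and has in-degrees at most $n/2$, then $\|\hA(\tw)-A_0\|_{\mathrm F}^2=O_p\{(1+k_m)/n\}$.
\end{corollary}

The corresponding bound for $\hw$ \citep[Theorem~3]{LLZ} has two further terms, which grow with the numbers of underfitted and overfitted candidates.

\subsection{Asymptotic Optimality in Loss}

The benchmark $\inf_w\KL(w)$ is harder to match, because its weights may depend on the realized errors.

\begin{condition}\label{con:var}
$\max_j(\Sigma_0)_{jj}\le\sigma^2n^{C}$ for some constant $C$.
\end{condition}

Condition~1 of \citet{LLZ} bounds the singular values of $I-A_0$ above and below, and so implies Condition~\ref{con:var}.

\begin{theorem}[Asymptotic optimality]\label{thm:loss}
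Under Conditions~\ref{con:df} and \ref{con:var}, if $R_*\ge1$, then
\[
\sup_{w\in\W}\Bigl|\frac{L(w)}{R(w)}-1\Bigr|
=O_p\Bigl(\sqrt{\frac{\min(M,\log n)}{R_*}}+\frac{t^3}{\sqrt N}\Bigr).
\]
Consequently, if $R_*/\min(M,\log n)\to\infty$, then
\[
\frac{\KL(\tw)}{\inf_{w\in\W}\KL(w)}\pto1 .
\]
\end{theorem}

The original weights need one more condition.

\begin{condition}\label{con:lambda}
$d/n\to0$, and
\[
(\lambda_n/\sigma^2-2)_+\min(1,K/R_*)+(2-\lambda_n/\sigma^2)_+(K/R_*)^{1/2}\to0 .
\]
\end{condition}

The second requirement always holds for the Mallows penalty $\lambda_n=2\sigma^2$.

\begin{theorem}[Optimality of the original weights]\label{thm:mallows}
Under Conditions~\ref{con:df}--\ref{con:lambda}, if $R_*/\min(M,t)\to\infty$, then $\KL(\hw)/\inf_{w\in\W}\KL(w)\pto1$.
\end{theorem}

\citet{LLZ} describe their framework as one with $K=o(n)$. In that range, Theorem~\ref{thm:mallows} contains their Theorem~1. Indeed, $\xi_n$ is the least KL divergence of a matrix supported on $E^{(M)}$, so $R_*\ge2\xi_n$. Since $M\le K+1$, assumption \eqref{eq:old} makes $M$, $K$ and $\lambda_nK$ all $o(R_*)$. For the Mallows penalty, the requirement $\xi_n\gg(nKM)^{1/2}$ thus becomes $R_*\gg\min(M,\log n)$, which can hold with $\xi_n=0$.

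\subsection{Sharpness of the Conditions}

In all the examples below, $\sigma=1$, Conditions~\ref{con:df} and \ref{con:var} hold, and the singular values of $I-A_0$ are bounded above and below.

\begin{theorem}[A limit for all weights]\label{thm:lower}
There are candidate sets with $d=1$ and $M\asymp\log n$ that have the following property. For every sequence of data-dependent weights $\check w$, there is a sequence $A_0$ with $R_*\asymp\log n$ and
\[
\PP\Bigl\{\KL(\check w)\ge\tfrac32\inf_{w\in\W}\KL(w)\Bigr\}\to1 .
\]
\end{theorem}

The threshold in Theorem~\ref{thm:loss} therefore cannot be lowered in general, although Theorem~\ref{thm:risk} still applies to these models. \citet{XZ} observed that an infeasible weight can cancel the error in one strong coefficient half of the time. Our construction produces this effect at order $\log n$ signal sizes simultaneously.

\begin{theorem}[Limits of the original criterion]\label{thm:fail}
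Let $\lambda_n\ge0$ be nonrandom, and call $\hw$ optimal if $\KL(\hw)/\inf_w\KL(w)\pto1$.
\begin{itemize}
\item[(a)] There are models with $d=1$, $M=2$ and $R_*\asymp n$ for which $\hw$ is optimal only if $\lambda_n\to2$.
\item[(b)] There are candidate sets with $d=\lfloor n/2\rfloor$ and $M=2$, and two sequences $A_0$ with $R_*\asymp n$, such that no $\lambda_n$ makes $\hw$ optimal for both.
\item[(c)] For $\lambda_n=2$, there are models with $d=1$ and $R_*\asymp t\asymp\log n$ for which $\hw$ is not optimal and $L(\hw)/R_*$ does not tend to one in probability.
\end{itemize}
\end{theorem}

The weights $\tw$ attain the oracle risk in all three cases.

\section{Conclusion}\label{sec:concl}

For nested Gaussian DAGs, the oracle risk is attainable whenever it diverges, over almost the whole range of in-degrees. Matching the best realized loss requires, in the worst case, an oracle risk of larger than logarithmic order.

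Two questions remain open. We do not know whether Condition~\ref{con:df} can be weakened to the necessary condition $n-d\to\infty$. Also, the candidates here are fixed, or chosen from an independent sample and then conditioned on. The results do not cover graphs found by a greedy search on the estimation sample.

\appendix
\numberwithin{equation}{section}
\section{Appendix: Proofs}

By rescaling, let $\sigma=1$. We write $a\lesssim b$ if $a\le Cb$ for all large $n$, with a constant $C$. The letter $Z$ denotes a nonnegative $O_p(1)$ variable that does not depend on $m$ or $w$ and may change from line to line. Put
\[
\eta=\frac{t^2}{\sqrt N},\qquad a_l=\frac n{n-l-1},\qquad c_l=la_l,
\]
so that $n+c_l=(n-1)a_l$.

\subsection{Node-wise Representation and Proof of Lemma~\ref{lem:unbiased}}

Label the nodes in a topological order of $E^{(M)}$. We use the Cholesky decomposition in this order, as in \citet{Verzelen}. Write $x_j=\mu_j+\eps_j$ with $\eps_j=\sqrt{\tau_j}\,z_j$, where $\mu_j$ is the population regression on $x_1,\dots,x_{j-1}$, and $z_j\sim\mathcal N(0,I_n)$ is independent of those columns. Since $\prod_j\tau_j=\det\Sigma_0=1$, the numbers
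\[
D_j=n(\tau_j-1-\log\tau_j)\ge n(\sqrt{\tau_j}-1)^2
\]
sum to $n\sum_j(\tau_j-1)$. We drop $j$ when discussing one node. The last inequality gives, for $0\le l\le n$,
\begin{equation}\label{eq:tau}
l\le2(l\tau+D),\qquad l\tau\le2(l+D),\qquad |\tau-1|\le2\sqrt{D/n}+D/n .
\end{equation}

List all edges in order of entry into the candidates, breaking ties in a fixed way. Orthonormalize the parents of a node in this order, using the population covariance. This gives independent $\mathcal N(0,I_n)$ columns $u_1,u_2,\dots$. \emph{Level $l$} is the regression on $U_l=(u_1,\dots,u_l)$. Denote its projection matrix by $P_l$, its residual sum of squares by $\RSS_l$, and put $\hs_l=\RSS_l/(n-l)$. Write
\[
\mu=\sum_{i\le l}\theta_iu_i+h_l,\qquad h_l\sim\mathcal N(0,b_lI_n),\qquad s_l=\tau+b_l .
\]
Here $U_l$, $h_l$ and $\eps$ are independent, and $b_l$ is nonincreasing. The error of the fitted coefficients is $\delta_l=(U_l\T U_l)^{-1}U_l\T(h_l+\eps)$.

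For $l\le q$, put $V=(u_{l+1},\dots,u_q)$ and $\theta=(\theta_{l+1},\dots,\theta_q)\T$. Split $\delta_q$ into its first $l$ coordinates $\delta'$ and its remaining coordinates $\delta''$. Expanding \eqref{eq:loss} gives
\[
L(w)=\sum_{m,m'}w_mw_{m'}\sum_jG_j(d_{jm},d_{jm'}),\qquad
G(l,q)=D+nb_q+n\delta_l\T\delta'-n\theta\T\delta'' .
\]
Functions of two indices are defined for ordered pairs and extended by symmetry.

We use a standard fact. If $W$ is an $l\times l$ standard Wishart matrix with $\nu$ degrees of freedom, then $1/(v\T W^{-1}v)\sim\chi^2_{\nu-l+1}$ for every unit vector $v$. By partitioned regression,
\[
\delta''=\{V\T(I-P_l)V\}^{-1}V\T(I-P_l)(h_q+\eps).
\]
Hence $\delta''$ is independent of $U_l$, and $\|\delta''\|^2\sim s_q\chi^2_{q-l}/\chi^2_{n-q+1}$. If $\theta\ne0$, rotate the columns of $V$ so that one of them is $u=V\theta/\|\theta\|$. Let $u_\perp$ be the residual of $u$ on the other $q-1$ regressors, and let $\chi=\|u_\perp\|^2\sim\chi^2_{n-q+1}$. Then
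\begin{equation}\label{eq:rep1}
\theta\T\delta''=\|\theta\|\,u_\perp\T(h_q+\eps)/\chi .
\end{equation}

For $l\ge1$, let $W=U_l\T U_l$. Let $f_0,f_1,f_2$ be the images under $W^{-1/2}U_l\T$ of $\eps$, $h_q+V\theta$ and $h_q-V\delta''$, respectively. Partitioned regression also gives
\begin{equation}\label{eq:rep2}
\delta_l\T\delta'=(f_0+f_1)\T W^{-1}(f_0+f_2).
\end{equation}
Given $U_l$, the vector $\delta''$ depends only on components orthogonal to $U_l$. So, given $(U_l,\delta'')$, the $l$ rows of $(f_0,f_1,f_2)$ are independent centered Gaussian triples. Their variances are $\tau$, $b_l$ and $\kappa=b_q+\|\delta''\|^2$. The first entry is independent of the other two, which have covariance $b_q-\theta\T\delta''$. In particular, $(f_0,f_1,f_2,\delta'')$ is independent of $W$.

Now \eqref{eq:rep1} gives $\E\theta\T\delta''=0$, and \eqref{eq:rep2} gives $n\E\delta_l\T\delta'=c_ls_q$. Therefore
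\begin{equation}\label{eq:g}
g(l,q):=\E G(l,q)=D+nb_q+c_ls_q .
\end{equation}
Put
\[
r_l=g(l,l),\qquad g_{mm'}=\sum_jg_j(d_{jm},d_{jm'}),\qquad B_m=\sum_j(D_j+nb_{j,d_{jm}}).
\]
Then $R(w)=\sum_{m,m'}w_mw_{m'}g_{mm'}=\sum_jR_j(w)$, where $R_j(w)\ge0$ is the contribution of node $j$. By \eqref{eq:tau},
\begin{equation}\label{eq:glow}
g(l,q)\ge l/2\quad(l\le q),\qquad g_{mm'}\ge\max(B_{m'},k_m/2)\quad(m\le m').
\end{equation}

\begin{proof}[Proof of Lemma~\ref{lem:unbiased}]
A node contributes $(n+c_l)\hs_q$ to an entry of $Q$. Since $\RSS_q\sim s_q\chi^2_{n-q}$, summing the means gives $\E Q_{mm'}=g_{mm'}+np$. Also, $(n+c_l)\hs_q=(n-1)a_la_q(\hs_q/a_q)$, and $\hs_q/a_q$ is nonnegative and nonincreasing in $q$. For any such sequence $\psi$, the matrix $(\psi_{l\vee q})$ is a nonnegative combination of the rank-one matrices $(1\{l\le i\}1\{q\le i\})$. Hence $Q$ is positive semidefinite.
\end{proof}

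\subsection{Three Lemmas}

Call node $j$ \emph{active} if $d_{jM}\ge1$. At an active node, define
\[
S_l=\|P_lz\|^2-l,\qquad Y_l=h_l\T z .
\]
The first lemma shows that these two terms carry all the fluctuations that are not small node by node.

\begin{lemma}\label{lem:node}
Under Condition~\ref{con:df}, with probability tending to one, the following hold for all active nodes and all levels $l\le q$, where $\beta_q=D+nb_q$:
\begin{align}
|G(l,q)-g(l,q)-S_l+Y_l-Y_q|&\lesssim\eta\sqrt{r_lr_q},\label{eq:nG}\\
\bigl|\RSS_q-\|\eps\|^2-(n-q)b_q+q\tau-2Y_q+S_q\bigr|&\lesssim tn^{-1/2}\bigl(\beta_q+\sqrt{q\beta_q}\bigr),\label{eq:nR}\\
|\hs_q-s_q|&\lesssim\sqrt{t/N}\,s_q .\label{eq:ns}
\end{align}
\end{lemma}

\begin{proof}
We use the bound $\PP(|\chi^2_\nu-\nu|>2\sqrt{\nu x}+2x)\le2e^{-x}$ of \citet{LM}. Each of the following holds with probability $1-O(e^{-4t})$.
\begin{itemize}
\item A standard normal variable is $O(\sqrt t)$, and $\chi_\nu^2\lesssim t\nu$.
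\item If $\nu\ge N$, then $\chi^2_\nu=\nu\{1+O(\sqrt{t/\nu})\}$.
\item A sum of $\nu$ independent products of two centered jointly Gaussian variables, with variances $v$ and $v'$, is within $O(t\sqrt{\nu vv'})$ of its mean. This follows by polarization.
\end{itemize}
We apply these facts, conditionally where needed, a bounded number of times for each triple $(j,l,q)$. There are at most $Kn^2\le e^{3t}$ triples, so a union bound applies. The second fact gives \eqref{eq:ns}.

\emph{The term $n\delta_l\T\delta'$.} Let $l\ge1$. We have $\|\delta''\|^2\lesssim ts_q(q-l)/(n-q)$ and $(q-l)/(n-l-1)\le q/(n-1)$. Together with $r_l\ge(n-1)a_lb_l$, these give
\begin{equation}\label{eq:sizes}
a_lb_l\lesssim r_l/n,\qquad a_l\kappa\lesssim tr_q/n,\qquad c_l(\tau+\kappa)\lesssim tr_q .
\end{equation}
Normalize $f_0+f_1$ and $f_0+f_2$, and apply the Wishart fact to their sum and difference. By \eqref{eq:rep2} and \eqref{eq:sizes},
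\begin{align*}
\bigl|n\delta_l\T\delta'-a_l(f_0+f_1)\T(f_0+f_2)\bigr|
&\lesssim\sqrt{t/N}\,a_l\|f_0+f_1\|\,\|f_0+f_2\|\\
&\lesssim\sqrt{t/N}\;t\sqrt{c_ls_l\,c_l(\tau+\kappa)}\lesssim\eta\sqrt{r_lr_q}.
\end{align*}
The inner product equals $\|f_0\|^2+f_1\T(f_0+f_2)+f_0\T f_2$. Multiplied by $a_l$, its last two terms have conditional mean $c_l(b_q-\theta\T\delta'')$. They deviate from this mean by at most a constant times
\[
t\sqrt{a_lb_l\,c_l(\tau+\kappa)}+t\sqrt{c_l\tau\,a_l\kappa}\lesssim t^{3/2}\sqrt{r_lr_q/n}.
\]
By \eqref{eq:rep1} and $\|\theta\|^2\le b_l$,
\[
c_l|\theta\T\delta''|\lesssim\sqrt{t/N}\sqrt{c_lb_l\,c_ls_q}\le\sqrt{tr_lr_q/N}.
\]
Finally, $a_l\|f_0\|^2=c_l\tau+S_l+(a_l-1)\tau S_l+(\tau-1)S_l$. Here $|S_l|\lesssim t\sqrt l$ and $a_l-1\le2c_l/n$, so \eqref{eq:tau} shows that the last two terms are $O(t\sqrt{r_lr_q/n})$. Thus
\begin{equation}\label{eq:first}
n\delta_l\T\delta'=c_ls_q+S_l+O(\eta\sqrt{r_lr_q}),
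\end{equation}
which is also true for $l=0$.

\emph{The term $n\theta\T\delta''$.} We may assume $\theta\ne0$. Since $Y_l-Y_q=\|\theta\|u\T z$,
\[
n\theta\T\delta''-(Y_l-Y_q)=\|\theta\|\Bigl\{\frac n\chi u_\perp\T h_q+\Bigl(\frac n\chi u_\perp-u\Bigr)\T\eps+(\sqrt\tau-1)u\T z\Bigr\}.
\]
Also, $\|u-u_\perp\|^2\sim\chi^2_{q-1}$, so
\[
\Bigl\|\frac n\chi u_\perp-u\Bigr\|^2=\frac{(n-\chi)^2}\chi+\|u-u_\perp\|^2\lesssim\frac{q^2}{n-q}+tq\lesssim tc_q .
\]
Given $U_q$, the three terms in braces are centered Gaussian. Their variances are $O(nr_q/N)$, $O(tr_q)$ and $O(D)$. As $\|\theta\|^2\le r_l/n$, the difference is $O(t\sqrt{r_lr_q/N})$. With \eqref{eq:first}, this proves \eqref{eq:nG}.

\emph{The residual sum of squares.} The expression inside the absolute value in \eqref{eq:nR} equals
\[
\{\|(I-P_q)h_q\|^2-(n-q)b_q\}+2(\sqrt\tau-1)Y_q-2h_q\T P_q\eps-(\tau-1)S_q .
\]
Up to constants, the four terms are bounded by $t\sqrt n\,b_q$, $\sqrt{tDb_q}$, $t\sqrt{q\tau b_q}$ and $t|\tau-1|\sqrt q$. Now apply \eqref{eq:tau}.
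\end{proof}

Let $w^*$ minimize $R$ over $\W$, and define $\Gamma(w)=\sum_j\bigl(\sum_mw_m\sqrt{r_{j,d_{jm}}}\bigr)^2$.

\begin{lemma}\label{lem:det}
\textup{(a)} $\sum_mw_m^*B_m\le R_*$ and $\sum_mw^*_mk_m\le2R_*$.

\textup{(b)} Under Condition~\ref{con:var}, $B_1\lesssim n^{C+1}R_*$.

\textup{(c)} For $w\in\W$ and $0<\omega\le1$, we have $\Gamma(w)\lesssim\log(n/\omega)R(w)+\omega n\sum_mw_mB_m$.
\end{lemma}

\begin{proof}
(a) The first-order conditions give $\sum_{m'}w^*_{m'}g_{mm'}=R_*$ whenever $w_m^*>0$. Apply \eqref{eq:glow} with the smallest such $m$, and then with the largest.

(b) By (a), some $m$ has $B_m+k_m\le3R_*$. At most $k_m$ nodes contribute to $B_1-B_m$, and node $j$ contributes at most $n(\Sigma_0)_{jj}$.

(c) Fix a node, and let $v_l$ be the total weight of the candidates in which it has level $l$. Put $\rho=R_j(w)=\sum_{l,q}v_lv_qg(l,q)$. The case $\rho=0$ is trivial. Suppose that a set of levels is split into $F$ groups, and that $g(l,q)\ge\frac14\max\psi$ within each group, for some $\psi\ge0$. The Cauchy--Schwarz inequality then gives $(\sum v_l\sqrt{\psi_l})^2\le4F\rho$ on that set.

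Write $r_l=(D+c_l\tau)+(n+c_l)b_l$. For $\psi_l=D+c_l\tau$, group the levels by the dyadic size of $c_l\in\{0\}\cup[1,n^2]$. This takes $F\lesssim\log n$ groups.

For $\psi_l=(n+c_l)b_l\le n^2b_l$, consider three classes of levels. Those with $n^2b_l\le\rho$ contribute at most $\rho$. Those with $nb_l>\rho/\omega^2$ have total weight at most $\omega$, because $g(l,q)\ge nb_q$. By the Cauchy--Schwarz inequality, they contribute at most $\omega n^2\sum_lv_lb_l$. Group the remaining levels by the dyadic sizes of both $c_l$ and $b_l$. Both sequences are monotone, so $F\lesssim\log(n/\omega)$. Summing over the nodes proves (c).
\end{proof}

Let $S(m)$ and $Y(m)$ be the sums of $S_{j,d_{jm}}$ and $Y_{j,d_{jm}}$ over the active nodes.

\begin{lemma}\label{lem:noise}
For each fixed $\epsilon>0$, simultaneously for all $m$ and $w$,
\begin{gather}
|S(m)|\le\epsilon\sqrt{k_m}\log(k_m+2)+Z,\label{eq:lil}\\
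|S(m)|\le Z\Rb^{-1/4}(\Rb+k_m)^{3/4},\qquad |Y(m)|\le Z\Rb^{-1/4}(\Rb+B_m)^{3/4},\label{eq:peel}\\
\sum_mw_m|S(m)|\le Z\sqrt{\min(M,t)\{\Rb+R(w)\}}.\label{eq:Ssum}
\end{gather}
Under Condition~\ref{con:var}, we also have
\begin{equation}\label{eq:Ysum}
\sum_mw_m|Y(m)|\le Z\sqrt{\min(M,\log n)\{\Rb+R(w)\}}.
\end{equation}
\end{lemma}

\begin{proof}
Orthonormalize the parent columns of node $j$ in $\mathbb R^n$, in order of entry, and take their inner products with $z_j$. Given $x_1,\dots,x_{j-1}$, these are independent standard normal variables. By induction on $j$, the variables $\zeta_1,\dots,\zeta_K$ obtained in this way, one for each edge, are independent standard normal. Since $S(m)=\sum_{e\le k_m}(\zeta_e^2-1)$, the law of the iterated logarithm gives \eqref{eq:lil}. Doob's inequality gives $\E\max_{k_m\le x}S(m)^2\lesssim x$.

The summands of $Y(m)$ are martingale differences in $j$. Thus $\E Y(m)^2\le B_m$ and $\E\{Y(m)-Y(m')\}^2=|B_m-B_{m'}|$. These variables are centered Gaussian quadratic forms, so their fourth moments are at most $15$ times their squared variances. We use the following case of \citet[Theorem~1]{Moricz}. If $v_i\ge0$ and $\E(\sum_{i\in I}y_i)^4\le(\sum_{i\in I}v_i)^2$ for all intervals $I$, then $\E\max_k(\sum_{i\le k}y_i)^4\lesssim(\sum_iv_i)^2$. Applied to $Y(M),\,Y(M-1)-Y(M),\dots$, it gives $\E\max_{B_m\le x}Y(m)^2\lesssim x$.

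Let $I_0=\{m:B_m\le\Rb\}$ and $I_i=\{m:2^{i-1}\Rb<B_m\le2^i\Rb\}$ for $i\ge1$. For nonempty $I_i$, put $T_i=(2^i\Rb)^{-1/2}\max_{m\in I_i}|Y(m)|$, so that $\E T_i^2\lesssim1$. The bound for $Y$ in \eqref{eq:peel} holds with $Z=2\sum_i2^{-i/4}T_i$. By the Cauchy--Schwarz inequality and \eqref{eq:glow},
\[
\Bigl(\sum_mw_m|Y(m)|\Bigr)^2\le\Bigl(\sum_iT_i^2\Bigr)\sum_i2^i\Rb\Bigl(\sum_{m\in I_i}w_m\Bigr)^2\le\Bigl(\sum_iT_i^2\Bigr)\{\Rb+2R(w)\}.
\]
By Lemma~\ref{lem:det}(b), only $O\{\min(M,\log n)\}$ of the sets $I_i$ are nonempty under Condition~\ref{con:var}. This proves \eqref{eq:Ysum}. The same argument with $k_m$ in place of $B_m$ has $O\{\min(M,t)\}$ nonempty sets, and proves the bounds for $S$.
\end{proof}

\subsection{Proofs of Theorem~\ref{thm:risk} and Corollary~\ref{cor:par}}

We work on the event of Lemma~\ref{lem:node}. Inactive nodes have $G=g$, so \eqref{eq:nG} gives
\begin{equation}\label{eq:Lexp}
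L(w)=R(w)+\sum_{m,m'}w_mw_{m'}\{S(m\wedge m')-Y(m\wedge m')+Y(m\vee m')\}+O\{\eta\Gamma(w)\}.
\end{equation}
Let the index $m=0$ denote the empty graph, so that $g_{0m}=B_m$. Define $Q^\circ_{mm'}=Q_{mm'}-C_0$, where
\[
C_0=\sum_{j\text{ active}}(\|\eps_j\|^2-D_j)+\sum_{j\text{ inactive}}(\|x_j\|^2-r_{j,0}).
\]
Write $(n+c_l)\hs_q=\RSS_q+(q+c_l)\hs_q$ and apply \eqref{eq:nR} and \eqref{eq:ns}. Since $t\sqrt{q\beta_q}\le q+t^2\beta_q$ and $(q+c_l)s_q\lesssim q+g(l,q)$, we obtain
\begin{equation}\label{eq:Qexp}
|Q^\circ_{mm'}-g_{mm'}|\le C\eta g_{mm'}+2|Y(m')|+F_{m'},\qquad 0\le m\le m',
\end{equation}
where $F_m=|S(m)|+C\sqrt{t/N}\,k_m$. By \eqref{eq:lil}, for large $n$,
\begin{equation}\label{eq:F}
F_m\le\varphi(k_m)/8+Z .
\end{equation}
At every node, $\E|\hs_q-s_q|\le s_q\sqrt{2/N}$. Hence
\[
\widehat\sigma^2=\{1+B_M/(np)\}\{1+O_p(N^{-1/2})\},
\]
and we may also assume $\widehat\sigma^2\ge1/2$. Put $\pi_m=\widehat\sigma^2\varphi(k_m)$. Then $\tw$ minimizes $\Phi(w)=w\T Q^\circ w+\pi\T w$ over $\W$. Finally, \eqref{eq:peel} implies
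\begin{equation}\label{eq:Ylin}
|Y(m)|\le Z\Rb^{-1/2}(\Rb+B_m),\qquad 2|Y(m)|\le B_m/4+Z\Rb ,
\end{equation}
where the second bound uses Young's inequality.

\emph{Step 1: the criterion at $w^*$.} The function $\varphi$ is increasing and $\varphi(k)/k$ is decreasing, so $\varphi(k)\le\varphi(\Rb)(1+k/\Rb)$. Lemma~\ref{lem:det}(a) gives $\sum_mw_m^*\varphi(k_m)\le3\varphi(\Rb)\lesssim\Delta_n$. Since $K\le np$ and $B_M\le R_*$,
\[
\frac{B_M}{np}\varphi(K)\le R_*\frac{\varphi(n)}n\lesssim\Delta_n .
\]
Thus $\pi\T w^*=O_p(\Delta_n)$. By \eqref{eq:Qexp}--\eqref{eq:Ylin} and Lemma~\ref{lem:det}(a),
\begin{equation}\label{eq:up}
\Phi(\tw)\le\Phi(w^*)\le R_*+O_p(\Delta_n)=O_p(\Rb).
\end{equation}

\emph{Step 2: the weight on badly fitting candidates.} Let $m_0$ be the smallest index with $\tw_{m_0}>0$. The first-order condition at $m_0$ is
\[
2\sum_m\tw_mQ^\circ_{m_0m}+\pi_{m_0}=2\tw\T Q^\circ\tw+\pi\T\tw .
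\]
By \eqref{eq:Q}, $Q^\circ_{m_0m}\ge Q^\circ_{0m}$ for $m\ge m_0$. Hence $\sum_m\tw_m(Q^\circ_{0m}+\pi_m/2)\le\Phi(\tw)$. On the other hand, \eqref{eq:Qexp}--\eqref{eq:Ylin} give $Q^\circ_{0m}+\pi_m/2\ge B_m/2-Z\Rb$. With \eqref{eq:up} and \eqref{eq:Ylin}, this yields
\begin{equation}\label{eq:mom}
\sum_m\tw_mB_m=O_p(\Rb),\qquad\sum_m\tw_m|Y(m)|=O_p(\Rb^{1/2}).
\end{equation}

\emph{Step 3: the risk.} For $\psi\ge0$, we have $\sum_{m,m'}w_mw_{m'}\psi_{m\vee m'}\le2\sum_mw_m\psi_m$, and the same holds with $m\wedge m'$. So \eqref{eq:Qexp}, \eqref{eq:F} and \eqref{eq:mom} imply
\[
\Phi(\tw)\ge(1-C\eta)R(\tw)+\frac14\sum_m\tw_m\varphi(k_m)-O_p(\Rb^{1/2}).
\]
Compare this with \eqref{eq:up} and use $R(\tw)\ge R_*$. We find
\[
R(\tw)=R_*+O_p(\Delta_n),\qquad\sum_m\tw_m\varphi(k_m)=O_p(\Delta_n).
\]

\emph{Step 4: the loss.} By Step 3 and \eqref{eq:F}, $\sum_m\tw_m|S(m)|=O_p(\Delta_n)$. Lemma~\ref{lem:det}(c) with $\omega=1/n$, together with \eqref{eq:mom}, gives $\Gamma(\tw)=O_p(\Rb\log n)$. Substituting these bounds and \eqref{eq:mom} into \eqref{eq:Lexp} gives $L(\tw)=R(\tw)+O_p(\Delta_n)$. This proves Theorem~\ref{thm:risk}.

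In Corollary~\ref{cor:par}, our labeling is also a topological order of the true graph. So $\tau_j=1$, and $\mu_j$ is the $j$th column of $XA_0$. It follows that
\[
L(w)=n\tr\bigl[\{\hA(w)-A_0\}\T\Sigma_0\{\hA(w)-A_0\}\bigr]\gtrsim n\|\hA(w)-A_0\|_{\mathrm F}^2 .
\]
Moreover, $R_*\le g_{mm}=\sum_jc_{d_{jm}}\lesssim k_m$, and Theorem~\ref{thm:risk} gives $L(\tw)=O_p(\Rb)$. \qed

\subsection{Proofs of Theorems~\ref{thm:loss} and \ref{thm:mallows}}

Suppose $R_*\ge1$, so that $\Rb\le2R(w)$. By \eqref{eq:peel} and \eqref{eq:glow},
\[
\sum_{m,m'}w_mw_{m'}|S(m\wedge m')|\le Z\Rb^{-1/2}\sum_{m,m'}w_mw_{m'}(\Rb+k_{m\wedge m'})\le Z\Rb^{-1/2}R(w).
\]
The terms in $Y$ in \eqref{eq:Lexp} are bounded by \eqref{eq:Ysum}. Parts (b) and (c) of Lemma~\ref{lem:det}, with $\omega=n^{-C-2}$, give $\Gamma(w)\lesssim R(w)\log n$. This proves the uniform bound in Theorem~\ref{thm:loss}. If $R_*/\min(M,\log n)\to\infty$, that bound gives $\inf_wL(w)/R_*\pto1$. Theorem~\ref{thm:risk} then gives the second assertion.

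For Theorem~\ref{thm:mallows}, put $k(w)=\sum_mw_mk_m$. Because the projections are nested, $\mathcal C_n(w)-(\lambda_n-2)k(w)$ is a quadratic form in $w$ to which a node contributes the entries $\RSS_q+l+q$. Note that $\beta_q\le\min(r_l,r_q)$ and $q\le2r_q$. By \eqref{eq:nR},
\begin{align*}
\RSS_q+l+q-\|\eps\|^2+D={}&g(l,q)+2Y_q-S_q+O(\eta\sqrt{r_lr_q})\\
&-\{(q+c_l)b_q+(c_l-l)\tau\}+(l+q)(1-\tau).
\end{align*}
For $d\le n/2$, the term in braces is $O\{(d/n)g(l,q)\}$.

For the last term, let $v_l$ be the weight at level $l$ and let $\gamma_i=\sum_{l\ge i}v_l$. Then $\sum_lv_ll=\sum_{i=1}^d\gamma_i$, while \eqref{eq:glow} gives $\sum_{i=1}^d\gamma_i^2=\sum_{l,q}v_lv_q(l\wedge q)\le2R_j(w)$. Hence $\sum_lv_ll\le\min\{d,\sqrt{2dR_j(w)}\}$. By \eqref{eq:tau} and $D\le R_j(w)$,
\[
|\tau-1|\sum_lv_ll\lesssim\sqrt{d/n}\,R_j(w).
\]
Sum over the nodes, and use \eqref{eq:Ssum}, \eqref{eq:Ysum} and the bound on $\Gamma$. Uniformly in $w$,
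\[
\mathcal C_n(w)-C_0=\{1+o_p(1)\}R(w)+(\lambda_n-2)k(w).
\]
Comparing $\hw$ with $w^*$ gives
\[
\{1-o_p(1)\}R(\hw)\le\{1+o_p(1)\}R_*+(\lambda_n-2)_+k(w^*)+(2-\lambda_n)_+k(\hw).
\]
Lemma~\ref{lem:det}(a) gives $k(w^*)\le\min(K,2R_*)$. The argument with $\gamma_i$, applied to all $K$ edges, gives $k(\hw)\le\sqrt{2KR(\hw)}\le\sqrt{2K/R_*}\,R(\hw)$. Condition~\ref{con:lambda} now implies $R(\hw)/R_*\pto1$, and the uniform bound in Theorem~\ref{thm:loss} completes the proof. \qed

\subsection{Proof of Theorem~\ref{thm:lower}}

Take $K=\lfloor\frac14\log_{10}n\rfloor$ disjoint edges on $2K$ nodes. The candidates consist of the first $k$ edges, for $k=0,\dots,K$. Edge $e$ has true coefficient $\vartheta_e/\sqrt n$ and parent column $u_e$. Its least squares estimate is $y_e/\sqrt n$, where $y_e=\vartheta_e+\nu_e$ and $\nu_e=\zeta_e\sqrt n/\|u_e\|$. Note that $\max_e|\|u_e\|^2/n-1|\pto0$. Let $\gamma_e$ be the total weight of the candidates containing $e$. Then
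\[
L(w)=\sum_e(\gamma_ey_e-\vartheta_e)^2,
\]
and every sequence $1\ge\gamma_1\ge\dots\ge\gamma_K\ge0$ is feasible.

Draw the $\vartheta_e$ independently from $\mathcal N(\alpha_e,K)$, where $\alpha_e=K10^{K+1-e}$. Given $X$, they are independent and normal, with variances $(1/K+\|u_e\|^2/n)^{-1}=1+o_p(1)$ uniformly in $e$. Among balls of a given radius, the one centered at the mean has the largest Gaussian measure \citep{Anderson}. So, under the joint law, $L(\check w)\ge0.95K$ with probability tending to one.

Now take the infeasible weights $1-\gamma_e=\sum_{i\le e}(\nu_i)_+/y_i$. We have $\max_e|y_e/\alpha_e-1|\pto0$ and $\max_e|\nu_e|=O_p(\sqrt{\log K})$. Hence these weights lie in $\W$ with probability tending to one. They satisfy
\[
\gamma_ey_e-\vartheta_e=-(\nu_e)_--\sum_{i<e}(\nu_i)_+\frac{y_e}{y_i},\qquad \frac{y_e}{y_i}=10^{i-e}\{1+o_p(1)\}
\]
uniformly. By the triangle inequality in $\mathbb R^K$,
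\[
\inf_wL(w)^{1/2}\le\|\nu_-\|+\{1/9+o_p(1)\}\|\nu_+\|=\{10/9+o_p(1)\}\sqrt{K/2}.
\]
Thus $\inf_wL(w)\le0.62K$ with probability tending to one, and $0.95/0.62>3/2$.

The box $\max_e|\vartheta_e/\alpha_e-1|\le1/2$ has prior probability tending to one. It therefore contains a sequence of parameters along which the probability in the theorem tends to one. On this box, the coefficients $\vartheta_e/\sqrt n$ tend to zero uniformly. Also, $R(w)=\sum_e\{c_1\gamma_e^2+(1-\gamma_e)^2\vartheta_e^2\}$, so $K/2\le R_*\le c_1K$. \qed

\subsection{Proof of Theorem~\ref{thm:fail}}

In (a) and (b), the candidates are the empty graph and the true graph. Let $\gamma$ be the weight on the true graph, and let $H$ be the difference between their residual sums of squares. Minimizing \eqref{eq:mallows} gives $1-\widehat\gamma=\min\{1,\lambda_nK/(2H)\}$. By Theorem~\ref{thm:loss}, optimality is equivalent to $R(\hw)/R_*\pto1$.

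(a) Take $n$ disjoint edges with coefficients $n^{-1/2}$. By \eqref{eq:g}, $R=n\{(1-\gamma)^2+c_1\gamma^2\}$, so optimality requires $\widehat\gamma\pto1/2$. Since $H/n\pto2$, this forces $\lambda_n\to2$.

(b) Let one node have $d=\lfloor n/2\rfloor$ independent parents, each with coefficient $\sqrt{b/d}$, where $b\in\{1,2\}$. Then $R=nb(1-\gamma)^2+c_d\gamma^2$ and $c_d/n\to1$. Optimality requires $1-\widehat\gamma\pto1/(1+b)$. Since $H/n\pto b+1/2$, this forces $\lambda_n\to(4b+2)/(1+b)$. The limit is $3$ for $b=1$ and $10/3$ for $b=2$.

(c) Let $A_0=0$, and take $k_1+n$ disjoint edges, where $k_1=\lceil\log n\rceil$. The first candidate has $k_1$ edges, and the other edges enter one at a time. Index these later edges by $i=1,\dots,n$, and define $\gamma_i$ as in the preceding proof. Then $R_*=c_1k_1$ and, uniformly in $w$,
\[
L(w)=\{1+o_p(1)\}\Bigl(k_1+\sum_i\gamma_i^2\zeta_i^2\Bigr).
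\]
The selected sequence $\widehat\gamma$ maximizes
\[
\Psi(\gamma)=2\sum_i\gamma_i(\zeta_i^2-1)-\sum_i\gamma_i^2\zeta_i^2 .
\]
Truncating $\gamma$ at one does not decrease $\Psi$. So $\widehat\gamma$ maximizes $\Psi$ over the whole cone of nonnegative nonincreasing sequences; see \citet{CKT} for this isotonic form. Optimality under rescaling gives $\sum_i\widehat\gamma_i^2\zeta_i^2=\Psi(\widehat\gamma)$.

For integers $s\ge0$ with $4^s\le n$, put $T_s=2^{-s}\{\sum_{i\le4^s}(\zeta_i^2-1)\}_+$. Let $\Lambda=\max_{k\le n}k^{-1}\sum_{i\le k}\zeta_i^2$, which is $O_p(1)$ by the strong law. The choice $\gamma_i=(3\Lambda)^{-1}\sum_{s:4^s\ge i}2^{-s}T_s$ gives
\[
\Psi(\widehat\gamma)\ge\frac2{3\Lambda}\sum_sT_s^2-\frac1{9\Lambda}\sum_{s,s'}2^{-|s-s'|}T_sT_{s'}\ge\frac1{3\Lambda}\sum_sT_s^2 .
\]
Uniformly in $s$, we have $\E T_s^2\gtrsim1$ and $\E T_s^4\lesssim1$. By the Paley--Zygmund inequality, $\sum_sT_s^2\gtrsim\log n$ with probability bounded away from zero. Hence there is $c>0$ such that $\PP\{L(\hw)\ge(1+c)k_1\}\ge c$ for large $n$. Both $R_*$ and $\inf_wL(w)$ are $k_1\{1+o_p(1)\}$, which proves (c). \qed

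\begin{thebibliography}{99}
\bibitem[Anderson(1955)]{Anderson} Anderson, T. W. (1955). The integral of a symmetric unimodal function over a symmetric convex set and some probability inequalities. \emph{Proc. Amer. Math. Soc.} 6, 170--176.
\bibitem[Breiman and Freedman(1983)]{BF} Breiman, L. and Freedman, D. (1983). How many variables should be entered in a regression equation? \emph{J. Amer. Statist. Assoc.} 78, 131--136.
\bibitem[Cavalier and Golubev(2006)]{CG} Cavalier, L. and Golubev, Y. (2006). Risk hull method and regularization by projections of ill-posed inverse problems. \emph{Ann. Statist.} 34, 1653--1677.
\bibitem[Cavalier and Tsybakov(2001)]{CT} Cavalier, L. and Tsybakov, A. B. (2001). Penalized blockwise Stein's method, monotone oracles and sharp adaptive estimation. \emph{Math. Methods Statist.} 10, 247--282.
\bibitem[Chen et~al.(2026)]{CJZ} Chen, K., Jiang, D. and Zhang, X. (2026). Double descent, ensemble emergence, and large model averaging in high-dimensional multimodel prediction. arXiv:2605.13203.
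\bibitem[Chen et~al.(2023)]{CKT} Chen, X., Klusowski, J. M. and Tan, Y. S. (2023). Error reduction from stacked regressions. arXiv:2309.09880.
\bibitem[Hansen(2007)]{Hansen} Hansen, B. E. (2007). Least squares model averaging. \emph{Econometrica} 75, 1175--1189.
\bibitem[Laurent and Massart(2000)]{LM} Laurent, B. and Massart, P. (2000). Adaptive estimation of a quadratic functional by model selection. \emph{Ann. Statist.} 28, 1302--1338.
\bibitem[Leeb(2008)]{Leeb} Leeb, H. (2008). Evaluation and selection of models for out-of-sample prediction when the sample size is small relative to the complexity of the data-generating process. \emph{Bernoulli} 14, 661--690.
\bibitem[Liu et~al.(2026)]{LLZ} Liu, H., Li, W. and Zhang, X. (2026). Estimation of directed acyclic graphs by frequentist model averaging. arXiv:2605.25496.
\bibitem[M\'oricz(1976)]{Moricz} M\'oricz, F. (1976). Moment inequalities and the strong laws of large numbers. \emph{Z. Wahrsch. Verw. Gebiete} 35, 299--314.
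\bibitem[Peng(2023)]{Peng23} Peng, J. (2023). Model averaging: A shrinkage perspective. arXiv:2309.14596.
\bibitem[Peng(2026)]{Peng26} Peng, J. (2026). Optimal rates for aggregation of affine estimators. arXiv:2609.07166.
\bibitem[Peng et~al.(2023)]{PLY} Peng, J., Li, Y. and Yang, Y. (2023). On optimality of Mallows model averaging. arXiv:2309.13239.
\bibitem[Peters and B\"uhlmann(2014)]{PB} Peters, J. and B\"uhlmann, P. (2014). Identifiability of Gaussian structural equation models with equal error variances. \emph{Biometrika} 101, 219--228.
\bibitem[Verzelen(2010)]{Verzelen} Verzelen, N. (2010). Adaptive estimation of covariance matrices via Cholesky decomposition. \emph{Electron. J. Stat.} 4, 1113--1150.
\bibitem[Wan et~al.(2010)]{Wan} Wan, A. T. K., Zhang, X. and Zou, G. (2010). Least squares model averaging by Mallows criterion. \emph{J. Econometrics} 156, 277--283.
\bibitem[Wu et~al.(2026)]{Wu} Wu, Y., Wang, Y., Li, C. and Ye, C. (2026). Stable causal discovery via directed acyclic graph aggregation. arXiv:2605.18633.
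\bibitem[Xu and Zhang(2024)]{XZ} Xu, W. and Zhang, X. (2024). On asymptotic optimality of least squares model averaging when true model is included. arXiv:2411.09258.
\bibitem[Yuan et~al.(2019)]{Yuan} Yuan, Y., Shen, X., Pan, W. and Wang, Z. (2019). Constrained likelihood for reconstructing a directed acyclic Gaussian graph. \emph{Biometrika} 106, 109--125.
\end{thebibliography}

\end{document}
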